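\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Fusion systems on small $2$-groups by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three classification theorems of Craven and Glesser, which concern saturated fusion systems on metacyclic $2$-groups, center-free fusion systems of $2$-rank $2$, and $2$-groups of $2$-rank $2$ with an automorphism of odd order. Their proof of the last of these rests on theorems of MacWilliams, Higman and Janko and on a computer search through the groups of order at most $2^9$. Ours uses textbook group theory and a count of squares.
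\end{abstract}
\maketitle

\section{Introduction}

A saturated fusion system on a finite $2$-group $P$ can differ from that of $P$ itself only if some subgroup has a nontrivial automorphism of odd order. When $P$ is small, such subgroups are rare enough to be listed. Craven and Glesser \cite{CG} proved three theorems in this direction, and the aim of this article is to simplify their proofs. The first concerns metacyclic groups; its last part was found independently by Sambale \cite{Sam1}.

\begin{thm}\label{t:meta}
Up to isomorphism, the number of saturated fusion systems on a metacyclic $2$-group $P$ is
\begin{enumerate}
\item three, if $P$ is dihedral, or generalized quaternion of order at least $16$;
\item four, if $P$ is semidihedral;
\item two, if $P$ is homocyclic or $Q_8$;
\item one, in all other cases.
\end{enumerate}
\end{thm}

(The group $Q_8$ is not singled out in \cite[Theorem 1.1]{CG}, but it belongs in (3).) Both \cite{CG} and \cite{Sam1} treat essential subgroups of types $V_4$, $C_{2^n}\times C_{2^n}$ and $Q_8$ separately. For $Q_8$, the first passes to a quotient fusion system and the second quotes a structure theorem for metacyclic groups. We replace the three cases by one commutator calculation.

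\begin{thm}\label{t:centerfree}
A $2$-group of $2$-rank $2$ that supports a saturated fusion system with trivial center is dihedral, semidihedral, wreathed, homocyclic, or isomorphic to a Sylow $2$-subgroup $\Suz$ of $\PSU_3(4)$.
\end{thm}

As in \cite{CG}, the outline of the proof is Alperin's \cite{ABG}. We avoid the model theorem for constrained fusion systems and the two lemmas on $\Suz$ that are quoted there.

The third theorem is by far the hardest, and its proof is our main contribution.

\begin{thm}\label{t:auto}
A $2$-group of $2$-rank $2$ with a nontrivial automorphism of odd order is isomorphic to one of
\begin{enumerate}
\item $C_{2^n}\times C_{2^n}$ and $Q_8\times C_{2^n}$, where $n\geq1$;
\item $Q_8\ast C_{2^n}$, where $n\geq2$;
\item $Q_8\ast D_{2^n}$ and $Q_8\times Q_{2^n}$, where $n\geq3$;
\item $X_n$ and $Y_n$, where $n\geq6$;
\item $Q_8\wr C_2$;
\item $\Suz$.
\end{enumerate}
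\end{thm}

The proof in \cite{CG} is an induction on maximal subgroups. It uses MacWilliams's four-generator theorem, Higman's theorem on Suzuki $2$-groups \cite{Hig} and a theorem of Janko on groups with three involutions. Magma is needed for the groups of order at most $2^9$, and twice more in the course of the argument. We use none of these. Given an automorphism $\phi$ of odd prime order, we determine $R=[P,\phi]$ directly. Either $\phi$ is fixed-point-free of order $3$, or $R$ is special by a short lemma of Thompson, and in the nonabelian cases we recognize $R$ by counting the square roots of its involutions. It is then easy to recover $P$.

The closest other work is that of Thomas \cite{Tho1,Tho2} on automorphisms of $2$-groups of small rank. Central products with $Q_8$ and the fixed-point-free case already appear there (see the application in \cite[Section 3]{Sam2}), so we make no claim that our intermediate statements are new. Three known results, due to Mazurov, Higman and Thompson, are needed along the way, and we prove all three.

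\medskip

Section \ref{s:prelim} lists what we assume, and Section \ref{s:meta}, which is independent of the later ones, proves Theorem \ref{t:meta}. Section \ref{s:suz} characterizes $\Suz$. Theorem \ref{t:auto} is proved in Section \ref{s:auto} and Theorem \ref{t:centerfree} in Section \ref{s:centerfree}.

Groups are finite, automorphisms act on the right, and $[x,y]=x^{-1}x^y$. Dihedral groups have order at least $8$, a \emph{four-group} is a copy of $V_4=C_2\times C_2$, \emph{homocyclic} means $C_{2^n}\times C_{2^n}$ with $n\geq 1$, and \emph{wreathed} means $C_{2^n}\wr C_2$. Central products are denoted by $\ast$. Let $Q_8=\gen{a,b}$ and $z=a^2$, and for $m\geq2$ adjoin elements $c$ and $d$ that centralize $Q_8$ and satisfy
\begin{equation}\label{e:XY}
c^{2^m}=1,\qquad d^2=z^ic^{2^{m-1}},\qquad c^d=z^jc^{-1}.
\end{equation}
The resulting group has order $2^{m+4}$. It is $Q_8\times Q_{2^{m+1}}$ if $(i,j)=(0,0)$, and is called $X_{m+4}$ if $(i,j)=(0,1)$ and $Y_{m+4}$ if $(i,j)=(1,0)$. Replacing $(c,d)$ by $(d,dc)$ shows that $Y_6\cong X_6$.

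\section{Preliminaries}\label{s:prelim}

We take the following facts on coprime action from \cite[Sections 5.1--5.3]{Gor}.

\begin{lem}\label{l:coprime}
Let $\phi$ be an automorphism of odd order of a $2$-group $P$, and let $R=[P,\phi]$.
\begin{enumerate}
\item $R\unlhd P$, $[R,\phi]=R$ and $P=R\,\C_P(\phi)$.
\item If $P$ is abelian then $P=R\times\C_P(\phi)$; so $\phi=1$ if it centralizes $\Omega_1(P)$.
\item The automorphisms of $P$ that centralize $P/\Phi(P)$ form a $2$-group.
\end{enumerate}
\end{lem}

From \cite[Sections 5.4--5.5]{Gor} we need three more facts. A $2$-group without four-subgroups is cyclic or generalized quaternion. A nonabelian $2$-group $P$ with $|P:P'|=4$ is dihedral, semidihedral or generalized quaternion (Taussky's theorem). The extraspecial $2$-groups of $2$-rank at most $2$ are $D_8$, $Q_8$ and $Q_8\ast D_8$.

We also use the Chevalley--Warning theorem \cite[Chapter I]{Ser}: if polynomials over $\mathbb F_2$ in $d$ variables have degrees with sum less than $d$, then their number of common zeros is even.

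Two trivial remarks will be used without reference. In a group of $2$-rank $2$, a four-group contains every involution that centralizes it. In a $2$-group, a subgroup that is characteristic in its normalizer is normal, since that normalizer is then self-normalizing.

Finally, let $\F$ be a saturated fusion system on a $2$-group $P$. The following can be found in \cite[Part I]{AKO}.
\begin{itemize}
\item (Alperin's fusion theorem.) $\F$ is generated by the groups $\Aut_\F(Q)$, where $Q$ is $P$ or an essential subgroup. For these $Q$, the group $\Aut_P(Q)$ is a Sylow $2$-subgroup of $\Aut_\F(Q)$.
\item The set of essential subgroups is closed under $P$-conjugation. Each member $Q$ satisfies $\C_P(Q)\leq Q<P$ and $\mathrm O_2(\Aut_\F(Q))=\Inn(Q)$.
\item (Extension axiom.) Every subgroup has an $\F$-conjugate $V$ all of whose $\F$-automorphisms extend to $\F$-automorphisms of $V\C_P(V)$.
\end{itemize}

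\section{Metacyclic $2$-groups}\label{s:meta}

The first lemma is due to Mazurov \cite[Lemma 1]{Maz}.

\begin{lem}\label{l:metaaut}
If $Q$ is a metacyclic $2$-group and $\Aut(Q)$ is not a $2$-group, then $Q$ is homocyclic or $Q_8$.
\end{lem}

\begin{proof}
By Lemma \ref{l:coprime}(3), $Q/\Phi(Q)\cong V_4$ and some automorphism $\phi$ permutes the three maximal subgroups cyclically. They are therefore isomorphic, so if $Q$ is abelian then it is homocyclic.

Suppose that $Q$ is nonabelian. Let $\gen u\unlhd Q$ have cyclic quotient, and put $v=u^\phi$. Then $Q=\gen u\gen v$ with both factors normal, so $Q'\leq\gen u\cap\gen v\leq\Z(Q)$. Write $Q'=\gen{u^{2^n}}=\gen{v^{2^n}}$. We have
\[(xy)^{2^n}=x^{2^n}y^{2^n}[y,x]^{2^{n-1}(2^n-1)}\qquad(x,y\in Q).\]
If $n\geq2$, then $x\mapsto x^{2^n}$ induces a homomorphism from $Q$ onto $Q'/\Phi(Q')\cong C_2$. Its kernel is a $\phi$-invariant maximal subgroup, which is impossible. Hence $n=1$ and $[u,v]^2=[u^2,v]=1$. Thus $u^2=v^2=[u,v]$ is an involution, and $Q\cong Q_8$.
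\end{proof}

\begin{prop}\label{p:essential}
Let $Q$ be an essential subgroup of a saturated fusion system $\F$ on a metacyclic $2$-group $P$. Then $Q$ is $V_4$ or $Q_8$, $\Aut_\F(Q)=\Aut(Q)$, and $P$ is dihedral, semidihedral or generalized quaternion.
\end{prop}

\begin{proof}
Put $T=\N_P(Q)$. The group $\Out_\F(Q)$ contains $T/Q\neq1$ and has no nontrivial normal $2$-subgroup. It therefore acts faithfully on $Q/\Phi(Q)$, as $\GL_2(2)$. In particular, $|T:Q|=2$ and Lemma \ref{l:metaaut} applies to $Q$.

Let $N\unlhd P$ be cyclic with $P/N$ cyclic, and write $T\cap N=\gen x$. The group $T/\gen{x^2}$ is cyclic modulo its center, so $T'\leq\gen{x^2}$. Since $T'\not\leq\Phi(Q)$, we get $x^2\in Q\setminus\Phi(Q)$, and so $x\notin Q$. Hence $[x,v]\notin\Phi(Q)$ for some $v\in Q$. Let $v$ act on $N$ as the $k$th power map. As $[x,v]=x^{k-1}$ and $x^4\in\Phi(Q)$, we must have
\[k\equiv3\pmod 4.\]

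Consequently $\gen{x^4}=\gen{[x^2,v]}\leq Q'$. If $Q$ is homocyclic, then $x^2$ is an involution outside $\Phi(Q)$, so $Q\cong V_4$. Thus $Q$ is $V_4$ or $Q_8$, and in both cases $\Aut_\F(Q)=\Aut(Q)$ and $v^2\in Q'\leq N$. Moreover $|N|\geq4$ and $k$ is not a square modulo $4$, so $vN$ generates $P/N$. Therefore $|P:N|=2$ and $P'=\Phi(N)$, and Taussky's theorem applies.
\end{proof}

What remains is a well-known count; compare \cite[Theorem 5.3]{CG}.

\begin{proof}[Proof of Theorem \ref{t:meta}]
Let $\F$ be a saturated fusion system on $P$. In cases (3) and (4) there are no essential subgroups, so $\F$ is determined by the odd-order group $\Out_\F(P)$. In case (4) this group is trivial by Lemma \ref{l:metaaut}. In case (3) the odd part of $|\Out(P)|$ is $3$, so by Sylow's theorem we get just the systems of $P$ and $P\rtimes C_3$.

In cases (1) and (2) we have $\Aut_\F(P)=\Inn(P)$. Let $N$ be the cyclic subgroup of index $2$. The set $P\setminus N$ consists of two conjugacy classes, which are interchanged by an automorphism of $P$ in case (1). Each $v\in P\setminus N$ has order $2^i$ with $i\leq2$, and lies in just one subgroup isomorphic to $V_4$ or $Q_8$, namely $\gen v\Omega_i(N)$. By Proposition \ref{p:essential}, $\F$ is determined by which of the two classes give essential subgroups. So there are at most three systems in case (1), and at most four in case (2).

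These bounds are attained by the following classical examples of groups $G$ with Sylow $2$-subgroup $P$ (see \cite{CF} and \cite[Section XI.1]{HB}). In each entry, $q\equiv3\pmod4$ is a prime chosen so that $|G|_2=|P|$.
\[
\begin{array}{c|ccc}
|P:P\cap G'|&4&2&1\\ \hline
\text{dihedral}&P&\PGL_2(q)&\PSL_2(q)\\
\text{quaternion}&P&\SL_2(q).2&\SL_2(q)\\
\text{semidihedral}&P&\GL_2(q),\ M(q^2)&\PSL_3(q)
\end{array}
\]
Here $\SL_2(q).2$ is the preimage in $\SL_2(q^2)$ of $\PGL_2(q)\leq\PSL_2(q^2)$, and $M(q^2)$ is Zassenhaus's nonsplit extension $\PSL_2(q^2).2$. By the focal subgroup theorem, $P\cap G'$ depends only on the fusion system. It is quaternion for $\GL_2(q)$ and dihedral for $M(q^2)$, so the systems in each row are pairwise nonisomorphic.
\end{proof}

\section{The Suzuki $2$-group with three involutions}\label{s:suz}

Let $Z$ be a central subgroup of a $2$-group $S$ such that $Z$ and $W=S/Z$ are elementary abelian. We write $W$ additively. The \emph{squaring map} $\sigma\colon W\to Z$, $xZ\mapsto x^2$, is quadratic, because $(xy)^2=x^2y^2[x,y]$ and commutation is bilinear. It determines $S$ up to isomorphism, since it gives the squares and commutators of lifts of a basis of $W$, and hence a presentation.

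For example, $\Suz$ is the group of matrices
\[
\begin{pmatrix}1&\alpha&\beta\\0&1&\alpha^4\\0&0&1\end{pmatrix},
\qquad \alpha,\beta\in\mathbb F_{16},\quad \beta+\beta^4=\alpha^5.
\]
Its squaring map is the norm $\mathbb F_{16}\to\mathbb F_4$, $\alpha\mapsto\alpha^5$, which takes each nonzero value five times.

\begin{lem}\label{l:fibers}
Suppose that $Z=\{1,z_1,z_2,z_3\}$ contains every involution of $S$ and that $\dim W\geq3$. Put $F_i=\sigma^{-1}(z_i)$, so that the $F_i$ partition $W\setminus\{0\}$.
\begin{enumerate}
\item $\dim W\leq4$, and each $|F_i|$ is odd.
\item If $|F_i|=5$ for all $i$, then $S\cong\Suz$.
\item If $|F_i|=5$ for all $i$, then any automorphism of $S$ whose square is inner centralizes $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The quadratic form $\sigma_i\colon W\to Z/\gen{z_i}\cong\mathbb F_2$ induced by $\sigma$ has zero set $F_i\cup\{0\}$. Applying Chevalley--Warning to the pair $\sigma_1,\sigma_2$, and then to each $\sigma_i$ alone, gives (1).

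Now let $|F_i|=5$ for all $i$. Up to equivalence, only one quadratic form on $\mathbb F_2^4$ has six zeros: the two nondegenerate forms have six and ten, and for a degenerate form the number is divisible by $4$. We may therefore identify $W$ with the space of even subsets of $\{1,\dots,5\}$ in such a way that $\sigma_3(w)=|w|/2\bmod2$. Then $F_3$ consists of the five $4$-element subsets, and $F_1$ and $F_2$ partition the edges of the complete graph on five vertices.

The elements of $F_3$ sum to zero, so by symmetry those of $F_1$ do too. Thus the graph $F_1$ has all degrees even, and is an edge-disjoint union of cycles. Having five edges, it is a pentagon, and $F_2$ is its complement. This determines $\sigma$ up to renumbering the vertices. As $\Suz$ satisfies the hypotheses, (2) follows.

If (3) fails, we may assume that the automorphism interchanges $z_1$ and $z_2$. It then preserves the spanning set $F_3$, so acts on $W$ as a permutation of the vertices of order at most $2$. Such a permutation fixes an edge, and so cannot interchange $F_1$ and $F_2$.
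\end{proof}

The next result is a special case of Higman's work \cite{Hig}. The first paragraph of the proof is Burnside's classical argument on fixed-point-free automorphisms of order $3$.

\begin{prop}\label{p:three}
Let $P$ be a $2$-group with exactly three involutions, permuted cyclically by an automorphism $\phi$ of order $3$. Then $P$ is homocyclic or $\Suz$.
\end{prop}

\begin{proof}
One involution is central, so all are, and they generate a four-group $Z$. Since $\C_P(\phi)=1$, every element of the coset $\phi P$ of $P\rtimes\gen\phi$ is conjugate to $\phi$. Hence $x^{\phi^2}x^\phi x=(\phi x)^3=1$ for all $x\in P$. Replacing $x$ by $x^{-1}$ and inverting gives $xx^\phi x^{\phi^2}=1$, so $x$ commutes with $x^\phi$. The same holds with any conjugate of $\phi$ or $\phi^2$ in place of $\phi$. Thus, for all $g\in P$, the element $x$ commutes with $x^{\phi g}$ and $x^{\phi^2g}$, and hence with $x^g$.

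Let $a\in P$ have maximal order $2^n$. The involutions of $\gen a$ and $\gen{a^\phi}$ are different, so $A=\gen a\times\gen{a^\phi}$ is homocyclic. Suppose that $A<P$, so that $n\geq2$, and choose $x\in\N_P(A)\setminus A$ with $x^2\in A$. By the maximality of $n$ we have $x^2\in\Phi(A)$. For $b\in A$, the element $[b,x]=(x^{-1})^bx$ commutes with $x$, so $[b,x]^2=[b,x^2]=1$ and $[b,x]\in Z$. Now
\[(xb)^2=x^2\cdot b^2[b,x].\]
If $n\geq3$ then $Z\leq\Phi(\Phi(A))$, so the endomorphism $b\mapsto b^2[b,x]$ of $A$ has image $\Phi(A)$. Some $xb$ is then an involution outside $A$, a contradiction.

Hence $n=2$, and $P/Z$ is elementary abelian of order greater than $|A/Z|=4$. In Lemma \ref{l:fibers}, the sets $F_i$ are permuted cyclically by $\phi$ and have $7$ or $15$ elements in total. So each has five elements, and $P\cong\Suz$.
\end{proof}

\section{Automorphisms of odd order}\label{s:auto}

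We begin with Thompson's lemma and its standard proof; see \cite[(24.7)]{Asc}.

\begin{lem}\label{l:special}
Let $\phi$ be an automorphism of odd order of a $2$-group $R=[R,\phi]\neq1$, centralizing every characteristic abelian subgroup. Put $Z=\Z(R)$. Then $Z=R'$, both $Z$ and $R/Z$ are elementary abelian, and $\C_{R/Z}(\phi)=1$.
\end{lem}

\begin{proof}
The centralizer in $R\rtimes\gen\phi$ of a characteristic abelian subgroup of $R$ is normal and contains $\phi$, so it contains $[R,\phi]=R$. Thus all such subgroups lie in $Z$. If $R$ had class $c\geq3$, the $(c-1)$st term of its lower central series would be abelian and noncentral, so $R'\leq Z$. By Lemma \ref{l:coprime}(2) we have $\C_{R/R'}(\phi)=1$, and as $\phi$ centralizes $Z$ it follows that $Z=R'$.

Let $R'$ have exponent $2^e$, and suppose that $e\geq2$. For $x,y\in R$ we have $[x^{2^{e-1}},y^{2^{e-1}}]=[x,y]^{2^{2e-2}}=1$, so the $2^{e-1}$th powers generate a characteristic abelian subgroup. They are therefore central, and $[x,y]^{2^{e-1}}=1$ for all $x$ and $y$, a contradiction. Hence $e=1$, and $[x^2,y]=[x,y]^2=1$ shows that all squares are central.
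\end{proof}

\begin{prop}\label{p:reduction}
Let $P$ be a $2$-group of $2$-rank $2$, let $\phi$ be an automorphism of odd prime order $p$, and put $R=[P,\phi]$. One of the following holds:
\begin{enumerate}
\item $p=3$, and $P$ is homocyclic or $\Suz$;
\item $p=5$, and $P$ is $Q_8\ast D_8$ or $\Suz$;
\item $p=3$, and $P$ is $Q_8\times Q_8$ or $Q_8\wr C_2$;
\item $p=3$, $R\cong Q_8$ and $P=R\,\C_P(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\phi$ acts nontrivially on a characteristic abelian subgroup $A$ of $R$. Then it acts nontrivially on $\Omega_1(A)$, which must be a four-group, and $p=3$. Being normal in $P$, this four-group meets $\Z(P)$ nontrivially, and so lies in $\Z(P)$ by the action of $\phi$. It therefore contains all involutions of $P$, and Proposition \ref{p:three} gives (1).

Otherwise Lemma \ref{l:special} applies. Put $Z=\Z(R)$ and $W=R/Z$. The orbits of $\gen\phi$ on $W\setminus\{0\}$ have length $p$. As $\phi$ centralizes $Z$, the squaring map $\sigma$ is constant on each orbit.

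\smallskip
\emph{Step 1: either $p=3$ and $R$ is $Q_8$ or $Q_8\times Q_8$, or $p=5$ and $R$ is $Q_8\ast D_8$ or $\Suz$.}
If $|Z|=2$ then $R$ is extraspecial, so is $D_8$, $Q_8$ or $Q_8\ast D_8$. The number of $w\in W$ with $\sigma(w)\neq1$ is $1$, $3$ or $10$ respectively. It is a multiple of $p$, which proves the claim in this case.

If $|Z|=4$ then $Z$ contains all involutions of $R$, and $\dim W\geq3$ because $R'$ is noncyclic. By Lemma \ref{l:fibers}, the numbers $|F_i|$ are odd multiples of $p$ with sum $7$ or $15$. Up to renumbering, they are
\[(5,5,5)\text{ with }p=5,\qquad\text{or}\qquad(3,3,9)\text{ with }p=3.\]
In the first case $R\cong\Suz$. In the second, $F_1$ and $F_2$ are orbits. The sum over an orbit is fixed by $\phi$, hence is zero, so $W_i=F_i\cup\{0\}$ is a plane for $i=1,2$, and $W=W_1\oplus W_2$. Any lifts of a basis of $W_i$ generate a group $R_i\cong Q_8$ with center $\gen{z_i}$. For $w_i\in F_i$ we have $\sigma(w_1+w_2)=z_3=\sigma(w_1)\sigma(w_2)$, which says that $R_1$ and $R_2$ commute. Thus $R=R_1\times R_2$.

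\smallskip
\emph{Step 2: $\C_P(R)=Z$ unless $R\cong Q_8$.}
In each of the other three cases, $R$ has a four-subgroup $V$ such that every element of $Z$ is a square in $\C_R(V)$: take $V\leq D_8$ if $R=Q_8\ast D_8$, and $V=Z$ otherwise. If $\C_P(R)>Z$, choose $c\in\C_P(R)\setminus Z$ with $c^2\in Z$, and $r\in\C_R(V)$ with $r^2=c^2$. Then $cr^{-1}$ is an involution outside $R$ that centralizes $V$, a contradiction.

\smallskip
\emph{Step 3: the structure of $P$.}
Put $D=\C_P(\phi)$, so that $Z\leq D$ and $P=RD$. An element of $D$ that centralizes $W$ multiplies each $r\in R$ by an element of $Z$. It therefore fixes each $[r,\phi]$, and so centralizes $R$. Also, a subgroup of $D$ centralizes any irreducible $\gen\phi$-submodule of $W$ that it normalizes, because its fixed points there form a nonzero submodule.

If $R\not\cong Q_8\times Q_8$, then $(p,\dim W)$ is $(3,2)$ or $(5,4)$, so $W$ is irreducible. Hence $D\leq\C_P(R)$, and (2) or (4) holds.

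If $R=R_1\times R_2$, then $\C_D(Z)$ normalizes $W_1$ and $W_2$, so centralizes $R$, and equals $Z$ by Step 2. Either $D=Z$ and $P=R$, or $D$ is a nonabelian group of order $8$ containing the four-group $Z$. In the latter case $D$ is dihedral, so there is an involution $t\in D\setminus Z$. It acts nontrivially on $Z$, and fixes $z_3$ because $F_3$ is the only $F_i$ of size $9$. Hence $t$ interchanges $W_1$ and $W_2$, we may take $R_2=R_1^t$, and $P\cong Q_8\wr C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:auto}]
By Proposition \ref{p:reduction} we may assume that $P=RC$, where $R=\gen{a,b}\cong Q_8$ and $C=\C_P(R)$. Put $z=a^2$, so that $R\cap C=\gen z$.

Suppose first that $z=c^2$ for some $c\in C$. The four-group $V=\gen{z,ac}$ meets $C$ in $\gen z$ and is centralized by $M=\C_C(c)$. So $M$ has just one involution, and as it has a central element of order $4$, it is cyclic. Let $N=\N_C(\gen c)$. Any $d\in N\setminus M$ inverts $c$, so $\gen{d^2}$ is a subgroup of $M$ not containing $c$, and $d^2\in\gen z$. If $d^2=z$, then $bd$ is an involution outside $V$ that centralizes $V$, which is impossible. Thus $N\setminus M$ consists of involutions, and $N$ is cyclic or dihedral. In either case $\gen c$ is characteristic in $N$, so $N=C$. Hence $P$ is $Q_8\ast C_{2^n}$ with $n\geq2$, or $Q_8\ast D_{2^n}$ with $n\geq3$.

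Now suppose that $z$ is not a square in $C$. A four-subgroup of $C/\gen z$ would lift to an elementary abelian group of order $8$, so $C/\gen z$ is cyclic or generalized quaternion. It is nontrivial since $P\neq R$. Let $c\in C$ map to an element of maximal order $2^m$ in $C/\gen z$. Then $z\notin\gen c$, so $c^{2^m}=1$. If $C/\gen z$ is cyclic, then $P=R\times\gen c$. Otherwise, lifting the usual relations of $Q_{2^{m+1}}$ gives an element $d\in C$ such that $P=\gen{a,b,c,d}$ and \eqref{e:XY} holds for some $i,j\in\{0,1\}$. If $j=1$ then $(dc)^2=d^2z$, so we may arrange that $i=0$ by replacing $d$ with $dc$. As $|P|=2^{m+4}$, the group $P$ is $Q_8\times Q_{2^{m+1}}$, $X_{m+4}$ or $Y_{m+4}$.
\end{proof}

For completeness we check that every group on the list occurs, which gives the refined form of the theorem in \cite[Theorems 6.1 and 6.2]{CG}. An automorphism of order $3$ of $Q_8$ extends to any central product, and diagonally to $Q_8\wr C_2$. A homocyclic group admits $(x,y)\mapsto(y,x^{-1}y^{-1})$. The group $\Suz$ admits $(\alpha,\beta)\mapsto(\lambda\alpha,\lambda^5\beta)$ with $\lambda$ of order $15$, and $\Out(Q_8\ast D_8)\cong S_5$. By Proposition \ref{p:reduction}, the prime $5$ occurs only for these last two groups, and no larger prime occurs.

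Homocyclic groups and $\Suz$ have exactly three involutions. So do $Q_8\times C_{2^n}$ and the groups \eqref{e:XY}, since the quotient by $Q_8$ has a unique subgroup of order $2$, with preimage $Q_8\times C_2$. The remaining groups contain $D_8$, and so have more than three involutions. They embed in $\GL_2(\mathbb H)$, where $\mathbb H$ denotes the real quaternions: use monomial matrices for $Q_8\wr C_2$, and scalar and real matrices for the two factors of a central product. Commuting involutions are simultaneously diagonalizable, so these groups also have $2$-rank $2$.

\section{Center-free fusion systems of $2$-rank $2$}\label{s:centerfree}

\begin{proof}[Proof of Theorem \ref{t:centerfree}]
Let $\F$ be a saturated fusion system on a $2$-group $P$ of $2$-rank $2$, with $\Z(\F)=1$, and let $z\in\Z(P)$ be an involution. By Alperin's fusion theorem, $z$ is moved by $\Aut_\F(Q)$ for some $Q$ that is $P$ or essential. The Sylow $2$-subgroup $\Aut_P(Q)$ fixes $z$, so the orbit of $z$ has odd length. Hence $V=\Omega_1(\Z(Q))$ is a four-group with an $\F$-automorphism of order $3$.

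After replacing $V$ by an $\F$-conjugate, we may extend this automorphism to $U=\C_P(V)$. A suitable power $\phi$ of the extension has order a power of $3$ and is still nontrivial on $V$. By Theorem \ref{t:auto}, $U$ can be generated by four elements, and $\GL_4(2)\cong A_8$ has no element of order $9$, so $\phi$ has order $3$ by Lemma \ref{l:coprime}(3). All involutions of $U$ lie in $V$, so $U$ is homocyclic or $\Suz$ by Proposition \ref{p:three}.

We may assume that $U<P$. Then $T=\N_P(U)=\N_P(V)$ contains $U$ with index $2$, and $t\in T\setminus U$ acts nontrivially on $V$. By Lemma \ref{l:fibers}(3), $U$ is not $\Suz$, so $U\cong C_{2^n}\times C_{2^n}$. We finish as in \cite[Lemma 2.4]{CG}. Choose $x\in U$ such that $t$ moves $x^{2^{n-1}}$, and put $y=x^t$. Then $U=\gen x\times\gen y$ and $t^2\in\C_U(t)=\gen{xy}$. If $t^2=(xy)^i$ then $tx^{-i}$ is an involution, so $T\cong C_{2^n}\wr C_2$.

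If $n\geq2$, then $|T:\Z(T)|>4$, so $U$ is the only abelian maximal subgroup of $T$. It is thus characteristic in $T$, and $P=T$ is wreathed. If $n=1$, then $\Z(P)<V=\C_P(V)$, so any $v\in V\setminus\Z(P)$ has centralizer $V$. Its $|P|/4$ conjugates lie in $vP'$, whence $|P:P'|=4$. As $P$ contains a four-group, Taussky's theorem shows that it is dihedral or semidihedral.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} J.~L.~Alperin, R.~Brauer and D.~Gorenstein, \emph{Finite simple groups of $2$-rank two}, Scripta Math. \textbf{29} (1973), 191--214.

\bibitem{Asc} M.~Aschbacher, \emph{Finite group theory}, 2nd ed., Cambridge University Press, 2000.

\bibitem{AKO} M.~Aschbacher, R.~Kessar and B.~Oliver, \emph{Fusion systems in algebra and topology}, Cambridge University Press, 2011.

\bibitem{CF} R.~Carter and P.~Fong, \emph{The Sylow $2$-subgroups of the finite classical groups}, J. Algebra \textbf{1} (1964), 139--151.

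\bibitem{CG} D.~A.~Craven and A.~Glesser, \emph{Fusion systems on small $p$-groups}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5945--5967. Numbering follows arXiv:1007.1639.

\bibitem{Gor} D.~Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, 1980.

\bibitem{Hig} G.~Higman, \emph{Suzuki $2$-groups}, Illinois J. Math. \textbf{7} (1963), 79--96.

\bibitem{HB} B.~Huppert and N.~Blackburn, \emph{Finite groups III}, Springer, 1982.

\bibitem{Maz} V.~D.~Mazurov, \emph{Finite groups with metacyclic Sylow $2$-subgroups}, Sibirsk. Mat. Zh. \textbf{8} (1967), 966--982.

\bibitem{Sam1} B.~Sambale, \emph{Fusion systems on metacyclic $2$-groups}, Osaka J. Math. \textbf{49} (2012), 325--329; arXiv:0908.0783.

\bibitem{Sam2} B.~Sambale, \emph{Fusion systems on bicyclic $2$-groups}, arXiv:1206.2962.

\bibitem{Ser} J.-P.~Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem{Tho1} R.~M.~Thomas, \emph{On $2$-groups of small rank admitting an automorphism of order $p>3$}, J. Algebra \textbf{125} (1989).

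\bibitem{Tho2} R.~M.~Thomas, \emph{On $2$-groups of small rank admitting an automorphism of order $3$}, J. Algebra \textbf{125} (1989).

\end{thebibliography}

\end{document}
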